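# The uniqueness problem for distance k-sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imai, Kawamura, Matoušek, Reem and Tokuyama proved that any two disjoint nonempty closed sets in Euclidean space have a distance $k$-sector, and conjectured that it is unique. We settle this conjecture. For every $k$, the $k$-sector is unique whenever the two sets are at positive distance, in particular whenever one of them is compact. This holds in every dimension, and in every proper geodesic space with curvature bounded below. Without positive distance, the conjecture is false for every $k\ge3$, already in the plane. We also prove that the standard iteration converges geometrically, and that the limit $k\to\infty$ is the infinity-harmonic potential of the two sets.

## 1. Introduction

Write $|xy|$ for the distance between points, and $d(\cdot,\cdot)$ for the infimal distance when sets are involved. Let $P,Q$ be disjoint nonempty closed sets, called *sites*, and let $k\ge2$. A *$k$-sector* is a tuple $(C_1,\dots,C_{k-1})$ of nonempty sets such that
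$$C_i=\{x: d(x,C_{i-1})=d(x,C_{i+1})\},\qquad C_0=P,\quad C_k=Q .$$

### Previous results

Imai et al. [5] proved existence in all proper geodesic spaces. They conjectured that the $k$-sector of any two sites in Euclidean space is unique. To my knowledge, the strongest uniqueness results for $k\ge 3$ were the following.

* For $k=3$, Asano, Matoušek and Tokuyama [1] treated two points in the plane. Kawamura, Matoušek and Tokuyama [6] treated all sites with $d(P,Q)>0$ in $\mathbb R^N$, under any smooth and strictly convex norm.
* For $k=4$, Fraser et al. [4] treated two points in the plane.

For $k\ge5$, uniqueness was open even for two points in the plane. An iteration converging to a $k$-sector is given in [5], where its speed is left open. See [8] for related convergence results.

### New results

**Theorem 1 (uniqueness).** *Let $M$ be Euclidean space $\mathbb R^N$, or any proper geodesic space with curvature bounded below in the sense of Alexandrov. If $d(P,Q)>0$, then $P$ and $Q$ have exactly one $k$-sector, for every $k\ge2$.*

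This includes closed convex domains, convex surfaces and compact connected Riemannian manifolds without boundary. The separation hypothesis cannot be removed.

**Theorem 2 (counterexample).** *For every $k\ge3$ there are disjoint locally finite sets $P,Q$ in the Euclidean plane with more than one $k$-sector.*

Products with $\mathbb R^{N-2}$ give counterexamples in every dimension $N\ge2$. Thus the conjecture as literally stated is false, although it holds for all positively separated sites.

In the next theorem, $C_i^n$ is the $n$-th approximation to $C_i$ produced by the iteration of [5], which is recalled in Section 2.

**Theorem 3 (geometric convergence).** *Let $P,Q\subset\mathbb R^N$ be compact sites, let $k\ge2$, and let $D\subset\mathbb R^N$ be bounded. There are $K_0$ and $q<1$ such that, for every starting value,*
$$|d(y,C_i^n)-d(y,C_i)|\le K_0q^n\qquad (y\in D,\ 0<i<k,\ n\ge1).$$

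Finally, let $S_i$ be the closed side of $C_i$ containing $Q$ (defined in Section 2), with $S_0=\mathbb R^N$ and $S_k=Q$. Put $u_k(y)=\frac1k\max\{i:y\in S_i\}$.

**Theorem 4 (continuum limit).** *If $P,Q\subset \mathbb R^N$ and $d(P,Q)>0$, then $u_k$ converges locally uniformly as $k\to\infty$. The limit is the absolutely minimal Lipschitz extension, or infinity-harmonic extension, of the function equal to $0$ on $P$ and $1$ on $Q$.*

To prove Theorem 1, we examine two $k$-sectors near the smallest gap width at which they differ. There, a nearly maximal discrepancy at level $i$ forces one at level $i-1$. This eventually produces a discrepancy on $P$, which is impossible. Descent in the gap width and part (ii) of Lemma 6 are inspired by the trisector argument and the cone lemma of [6]. The main new difficulty for $k\ge4$ is that both neighbours of $C_i$ can move.

## 2. Preliminaries

### Gradations

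Put $\operatorname{dom}(A,B)=\{x:d(x,A)\le d(x,B)\}$. Let $\mathcal L$ consist of the tuples $X=(R_i,S_i)_{0<i<k}$ with $R_i\supseteq P$, $S_i\supseteq Q$ and $R_i\cup S_i=M$. Order it by $X\le X'$ if $R_i\subseteq R_i'$ and $S_i\supseteq S_i'$ for all $i$. With $R_0=P$ and $S_k=Q$, define
$$F(X)=\bigl(\operatorname{dom}(R_{i-1},S_{i+1}),\ \operatorname{dom}(S_{i+1},R_{i-1})\bigr)_{0<i<k}.$$
Fixed points of $F$ are called *gradations*. The iteration in Theorem 3 is $X^{n+1}=F(X^n)$, with $X^0\in\mathcal L$ and $C_i^n=R_i^n\cap S_i^n$.

We use the following results of [5] for sites in a proper geodesic space. The numbering is that of the arXiv version.

* $F$ is monotone. By the Knaster–Tarski theorem there is a greatest gradation, and it lies above every $Y$ with $Y\le F(Y)$. Dually there is a least gradation (Section 2).
* The formula $C_i=R_i\cap S_i$ gives a bijection from gradations to $k$-sectors (Proposition 2, with Lemma 3 for injectivity).
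* In a gradation the $R_i$ increase, the $S_i$ decrease, and $R_i\cap S_j=\emptyset$ for $i<j$ (Lemma 4 and the remark before it).
* In $\mathbb R^N$, iteration from the least element of $\mathcal L$ is increasing, and $(\overline{\bigcup_nR_i^n},\bigcap_nS_i^n)_i$ is a gradation (Proposition 5).

Fix a gradation. For $0<i<k$, the *scale* of $x\in C_i$ is
$$r(x)=d(x,R_{i-1})=d(x,S_{i+1}).$$
The following facts also hold with the roles of $P$ and $Q$ exchanged.

**(F1)** Every segment from $R_i$ to $S_i$ meets $C_i$, by connectedness. So a point of $R_i$ nearest to a point outside $R_i$ lies in $C_i$, and $d(y,C_i)=\max\{d(y,R_i),d(y,S_i)\}$.

**(F2)** If $i>1$ and $a\in R_{i-1}$ is nearest to $x\in C_i$, then $a\in C_{i-1}$ and $r(a)=d(a,S_i)\le r(x)$. Iterating gives $d(x,P)\le i\,r(x)$.

**(F3)** $d(R_i,S_j)\ge (j-i)\,d(P,Q)/k$ for $0\le i<j\le k$.

To see (F3), note that (F2) and its mirror image give $d(P,Q)\le k\,r(x)$ for every $x$ in the sector. By (F1) this proves the case $j=i+1$. The general case follows by cutting a segment where it meets $C_{i+1}$ and using induction.

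### Geometry

In Sections 3, 4 and 6 we rescale the metric so that $d(P,Q)\ge k$ and the curvature is at least $-1$. Then all scales are at least $1$, and $d(R_{i-1},S_i)\ge1$.

We use two standard properties of such spaces [2, Chapters 4 and 10]. The first is:

**(G1)** If $x$ is interior to a segment $[ya]$, then $\angle yxz+\angle axz=\pi$ for every segment $[xz]$.

The second is hinge comparison: $|yz|$ is at most the third side of the hyperbolic triangle with sides $|xy|,|xz|$ and included angle $\angle yxz$. They have the following consequences, all elementary in $\mathbb R^N$.

**(G2)** If $|xz|\ge\frac12$ and $s=|xy|\le\frac14$, then $|yz|\le |xz|-s\cos\angle yxz+3s^2$.

**(G3)** For each $\Sigma\ge1$ there is $\gamma\in(0,1)$ with the following property. If $|xy|,|xz|\le\Sigma+1$ differ by at most $\frac14$, and $|yz|\ge\frac12$, then $1-\cos\angle yxz\ge\gamma$.

**(G4)** If $x$ is interior to $[ya]$, $z\ne a$ and $|yz|\ge|ya|$, then $|xz|>|xa|$.

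For (G2), the second derivative of the relevant hyperbolic distance is at most $\coth\frac14<6$. Statement (G3) follows from the hyperbolic law of cosines. If (G4) failed, we would have $|xz|=|xa|$ and $\angle yxz=\pi$, hence $\angle axz=0$ and $z=a$.

## 3. Two local estimates

The first lemma bounds the displacement of a bisector by the displacements of the sets defining it.

**Lemma 5.** *Let $A,B,A',B'$ be nonempty closed sets. Let $y\in\operatorname{dom}(A',B')$, and let $a\in A'$ be nearest to $y$. Let $x\in\operatorname{dom}(B,A)$ be interior to $[ya]$, and let $b\in B$ be nearest to $x$. Put*
$$t=|xy|,\qquad \alpha=d(a,A),\qquad \beta=d(b,B'),\qquad g=1-\cos\angle axb .$$
*If $t\le\frac14$ and $|xb|\ge\frac12$, then $t(g-3t)\le\alpha+\beta$.*

*Proof.* Add the three inequalities
$$|xb|\le d(x,A)\le|ya|-t+\alpha,\qquad |ya|\le d(y,B')\le|yb|+\beta,$$
$$|yb|\le|xb|+t\cos\angle axb+3t^2 .$$
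The last one follows from (G1) and (G2). ∎

Next we estimate $g$. Fix a gradation and a level $0<i<k$. An *$h$-hinge of scale $r$* is a pair of segments $[xa],[xb]$ such that

* $d(a,R_{i-1})\le h$ and $d(b,S_{i+1})\le h$;
* each of $|xa|$, $|xb|$, $d(x,R_{i-1})$, $d(x,S_{i+1})$ is within $h$ of $r$.

Call the end $a$ *tight* if $d(a,S_i)\ge r-h$. Call $b$ *tight* if $d(b,R_i)\ge r-h$.

**Lemma 6.** *For each $\Sigma\ge1$ there is $c\in(0,\frac14)$ with the following property. For every $\eta>0$ there is $h>0$ such that, for every $h$-hinge of scale $r\in[1,\Sigma]$, the number $g=1-\cos\angle axb$ satisfies*

*(i) $g\ge c$;*

*(ii) $g\ge1+c$ if at least one end is tight;*

*(iii) $g\ge2-\eta$ if both ends are tight.*

*Proof.* Take $\gamma$ from (G3). Put $c=\gamma/4$, $s=\min(\gamma/32,\eta/7)$ and $h=s^2$. Since $|ab|\ge1-2h$, (G3) gives (i).

For (ii) and (iii) we may assume by symmetry that $b$ is tight. Let $y\in[xa]$ satisfy $|xy|=s$, so that $|ya|\le r+h-s$. Let $z\in S_{i+1}$ be nearest to $y$. We claim that
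$$|yz|\ge|ya|+\gamma s-5s^2. \tag{1}$$
This is clear if $|yz|>|ya|+\frac14$. Otherwise (G3) applies to the angle $\angle ayz$, because $|yz|\ge r-h-s\ge|ya|-2h$ and $|az|\ge1-h$. Together with (G1) and (G2), it gives
$$r-h\le|xz|\le|yz|+s(1-\gamma)+3s^2,$$
which implies (1).

The function $d(\cdot,S_{i+1})-d(\cdot,R_{i-1})$ is $2$-Lipschitz and nonpositive on $S_i$. By (1), its value at $y$ is at least $\gamma s-6s^2$. Hence
$$d(y,S_i)\ge\gamma s/2-3s^2>0. \tag{2}$$
Since $y\notin S_i$ and $b\notin R_i$, a segment $[yb]$ meets $C_i$. Using the tightness of $b$ and then (G2),
$$d(y,S_i)+r-h\le|yb|\le r+h+(g-1)s+3s^2 .$$
Therefore
$$d(y,S_i)\le(g-1)s+5s^2. \tag{3}$$
By (2) and (3), $g\ge1+\gamma/2-8s\ge1+c$. If $a$ is also tight, then $d(y,S_i)\ge r-h-|ya|\ge s-2s^2$, and (3) gives $g\ge2-7s\ge 2-\eta$. ∎

## 4. Proof of Theorem 1

Suppose that $(C_i)$ and $(C_i')$ are different $k$-sectors. Primes will refer to the second one.

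The *defect* of $y\in C_i'$ is $\delta(y)=d(y,C_i)$. The defect of $x\in C_i$ is $\delta(x)=d(x,C_i')$. Each point is considered together with its sector and level, and its scale is measured in its own sector. A point is *defective* if its defect is positive.

Let $\sigma\ge1$ be the infimum of the scales of all defective points of both sectors. Take $c$ from Lemma 6 with $\Sigma=\sigma$. Put $\eta=2^{-k}c/12$, take the corresponding $h$, and set
$$e=\min(h,\eta/3)/k .$$
Call a defective point *critical* if its scale is at most $\sigma+e$. Let $\Delta>0$ be the supremum of the defects of critical points.

Up to exchanging the two sectors, and exchanging $P$ with $Q$, every critical point has the form
$$y\in C_i'\setminus R_i. \tag{4}$$
For such a point choose a nearest point $a\in R'_{i-1}$, and put $\alpha=d(a,R_{i-1})$. By (F2):

$(*)$ If $\alpha>0$, then $i>1$, and $a\in C'_{i-1}\setminus R_{i-1}$ is critical with defect $\alpha$.

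**Step 1: critical defects are small.** We show by induction on $i$ that $[ya]$ has an interior point $x\in C_i$ such that, with $t=|xy|$,
$$\sigma\le r(x)\le r'(y)-t+\alpha,\qquad \delta(y)\le t\le ie. \tag{5}$$

By $(*)$ and induction, $\alpha\le(i-1)e<1$. Thus $a\notin S_i$. Since $y\notin R_i$, the segment has an interior point $x\in C_i$.

By (G4), $x$ is strictly closer to $a$ than to $S'_{i+1}$. So $x\notin C_i'$. This means that $x$ is defective, and hence $r(x)\ge\sigma$. Also $r(x)\le|xa|+\alpha=r'(y)-t+\alpha$. These inequalities give $t\le e+\alpha\le ie$, which proves (5).

In particular $\Delta\le ke$.

**Step 2: nearly maximal defects propagate.** We claim that, for $0\le\theta\le c/4$,
$$\delta(y)\ge(1-\theta)\Delta\quad\Longrightarrow\quad\alpha\ge(1-2\theta-2\eta)\Delta>0. \tag{6}$$

This is immediate if $\alpha\ge t$, so assume $\alpha<t$. Then (5) gives $\sigma\le r(x)\le\sigma+e$. Let $b\in S_{i+1}$ be nearest to $x$, and put $\beta=d(b,S'_{i+1})$. Since $\alpha,t\le ke\le h$, the segments $[xa],[xb]$ form an $h$-hinge of scale $\sigma$ for the unprimed gradation.

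*If $\beta>0$, then $b$ is tight and $\beta\le\Delta$.* Indeed, in this case $i+1<k$, and $b\in C_{i+1}$ has defect $\beta$. So $d(b,R_i)=r(b)\ge\sigma$. By (F2), $r(b)\le r(x)\le\sigma+e$, so $b$ is critical.

*If $\alpha>0$, then $a$ is tight and $\alpha\le\Delta$.* The bound follows from $(*)$. For tightness, let $z\in C_i$ be a point of $S_i$ nearest to $a$. If $z\in C_i'$, then $|az|\ge r'(a)\ge\sigma$. Otherwise $z$ is defective, and $\sigma\le r(z)\le|az|+\alpha$. In both cases $d(a,S_i)\ge\sigma-h$.

Apply Lemma 5 with $(A,B)=(R_{i-1},S_{i+1})$ and $(A',B')=(R'_{i-1},S'_{i+1})$. As $3t\le\eta$, it gives
$$t(g-\eta)\le\alpha+\beta .$$
Recall that $t\ge(1-\theta)\Delta$ and $\eta<c/2$.

The case $\alpha=\beta=0$ contradicts Lemma 6(i). If exactly one of $\alpha,\beta$ is positive, Lemma 6(ii) gives $(1-c/4)(1+c/2)\Delta\le\Delta$, which is false. So both are positive, and Lemma 6(iii) gives
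$$(1-\theta)(2-2\eta)\Delta\le\alpha+\Delta .$$
This proves (6).

**Step 3: contradiction.** Choose a critical point with defect at least $(1-\eta)\Delta$. By symmetry it has the form (4). Put $\theta_m=(3\cdot2^m-2)\eta$. Then $\theta_0=\eta$, $\theta_{m+1}=2\theta_m+2\eta$, and $\theta_m\le c/4$ for $m\le k$.

By (6) and $(*)$, we obtain successively critical points of the form (4) at levels $i-m$, with defects at least $(1-\theta_m)\Delta$. At level $1$, (6) asserts that $\alpha>0$. But $R_0'=R_0=P$, so $\alpha=0$. This contradiction proves uniqueness. Existence was proved in [5]. ∎

## 5. Proof of Theorem 2

We first construct small clusters of sites that confine prescribed regions of a gradation. We then use them to build an infinite staircase of thin needles, belonging alternately to $R_1$ and $S_2$. In one gradation the even needles are long, and in another the odd needles are long.

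Throughout we use the following Euclidean fact. If $A$ is closed, then $\operatorname{dom}(A,B)$ is the union of the *cells* $\operatorname{dom}(\{a\},B)$ for $a\in A$, and each cell is convex and contains $a$. In particular, every point of $R_j$ is joined to $P$ by a path in $R_j$. Likewise every point of $S_j$ is joined to $Q$ within $S_j$.

### 5.1 Confining clusters

Say that closed sets *converge* if their distance functions converge locally uniformly.

**Lemma 7.** *Let sites $P^n,Q^n\subset\mathbb R^N$ converge to sites $P,Q$ with $d(P,Q)>0$. Then any gradations of $(P^n,Q^n)$ converge to the gradation of $(P,Q)$.*

*Proof.* By compactness and Theorem 1, it suffices to show that every subsequential limit $(R_i,S_i)_i$ is a gradation. The limit sets are nested, $R_i\cup S_i=\mathbb R^N$, and
$$R_i\subseteq\operatorname{dom}(R_{i-1},S_{i+1}),\qquad S_i\subseteq\operatorname{dom}(S_{i+1},R_{i-1}).$$
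A point of $R_{i-1}\cap S_{i+1}$ would therefore lie successively in $R_{i-1},R_{i-2},\dots,P$, and similarly in $Q$. So $R_{i-1}$ and $S_{i+1}$ are disjoint.

Points strictly closer to $R_{i-1}$ than to $S_{i+1}$ lie outside $S_i$, hence in $R_i$. By (G4) they are dense in $\operatorname{dom}(R_{i-1},S_{i+1})$. So the first inclusion is an equality, and by symmetry so is the second. ∎

**Lemma 8.** *Let $0\le j<k$. There are disjoint nonempty finite sets $P_*,Q_*$ in the open unit disc with the following property. Whenever planar sites $P,Q$ agree with $P_*,Q_*$ in the concentric disc of radius $2$, the unit circle misses $R_j\cup S_{j+1}$ in every gradation of $P,Q$.*

*Proof.* For $\tau\in\mathbb R$ consider the sites
$$P_\tau=2\mathbb Z\times\{0\},\qquad Q_\tau=(2\mathbb Z+1)\times\{\tau\}.$$
Their gradation is unique, hence invariant under translation by $(2,0)$. It depends continuously on $\tau$ by Lemma 7.

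Let $U$ be the set of $\tau$ for which $R_j$ has height bounded above. Define $V$ in the same way using $S_{j+1}$. Since every point of $R_j$ is joined to $P_\tau$ within $R_j$, we have $\tau\in U$ exactly when some horizontal line above $P_\tau$ misses $R_j$. By periodicity and continuity, $U$ is open. So is $V$.

If $\tau>k$, then $d(R_j,Q_\tau)>1$ by (F3). The line at height $\tau$ then misses $R_j$, so $\tau\in U$. Similarly $\tau\in V$ if $\tau<-k$.

Suppose $\tau\notin U\cup V$. Then $j\ge1$, and every sufficiently high horizontal line meets both $R_j$ and $S_{j+1}$. By periodicity it does so at two points at distance at most $1$. Between them is a point $x\in C_j$ with $r(x)\le1$. By (F2), $d(x,P_\tau)\le k$, which is impossible on a high line.

Thus $U\cup V=\mathbb R$. By connectedness there is $\tau\in U\cap V$. Fix it, and choose $H>|\tau|$ so that the line at height $H$ misses $R_j\cup S_{j+1}$.

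Now bend this configuration. For a large integer $L$, put $\rho=L/\pi$. Place $P$-points at the polar coordinates $(\rho,2m/\rho)$ and $Q$-points at $(\rho+\tau,(2m+1)/\rho)$, for $0\le m<L$. We claim that, for large $L$, the circle of radius $\rho+H$ misses $R_j\cup S_{j+1}$ in every gradation, whatever sites are added at radius at least $2(\rho+H)$.

Otherwise, take offending points on these circles along a sequence $L\to\infty$. Apply rigid motions taking a nearest $P$-point of the ring to the origin, with its outward radius pointing up. The sites then converge to $P_\tau,Q_\tau$. A subsequence of the offending points converges to a point at height $H$. This contradicts Lemma 7.

Rescaling finishes the proof. ∎

Call a similar copy of the closed unit disc, together with these sites, a *disc of type $j$*. We use types $0,1,2$, which are available because $k\ge3$. By nestedness, their boundaries miss the following sets.

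| Type | Boundary misses |
|---|---|
| 0 | $R_0,\ S_1,\ S_2,\ S_3$ |
| 1 | $R_0,\ R_1,\ S_2,\ S_3$ |
| 2 | $R_0,\ R_1,\ R_2,\ S_3$ |

### 5.2 A staircase of needles

Put
$$\ell_n=1+n^{-1/4},\qquad s_n=n^{-3/4},\qquad t_n=\sqrt{\ell_n^2-s_n^2},\qquad \varepsilon_n=n^{-2},$$
and let $g_n=s_n\varepsilon_n+t_n\varepsilon_{n+1}-\ell_n\varepsilon_n$. Since $t_n=\ell_n-O(n^{-3/2})$, we have
$$g_n=n^{-11/4}+O(n^{-3}),\qquad t_n-\ell_{n+1}\sim\tfrac14n^{-5/4}.$$
So there is $n_0$ such that, for all $n\ge n_0$,
$$2g_n>\varepsilon_{n+1}^2,\qquad t_n>\ell_{n+1}+2\varepsilon_{n+1},\qquad s_n>\varepsilon_n. \tag{7}$$
All indices $m,n$ in the rest of this section are at least $n_0$.

Let $f_n=(1,0)$ for even $n$ and $f_n=(0,1)$ for odd $n$. Define $x_{n_0}=0$ and
$$x_{n+1}=x_n+s_nf_n+t_nf_{n+1},$$
$$p_n=x_n+\ell_nf_n,\qquad y_n=x_n-\varepsilon_nf_n,\qquad z_n=x_n+\varepsilon_nf_n .$$
The $n$-th needle has root $p_n$, long tip $y_n$ and short tip $z_n$. Let $I_n=[p_nz_n]$. Let $D_n$ be the closed disc with centre $y_n$ and radius $|y_np_n|=\ell_n+\varepsilon_n$.

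Direct expansion gives
$$|z_ny_{n+1}|^2-|z_np_n|^2=-2g_n+\varepsilon_{n+1}^2<0, \tag{8}$$
$$|y_nz_{n+1}|^2-|y_np_n|^2=2g_n+\varepsilon_{n+1}^2>0. \tag{9}$$
By (8) and the triangle inequality through $z_n$,
$$|y_ny_{n+1}|<|y_np_n|. \tag{10}$$

We also have
$$I_m\cap D_n=\emptyset\qquad(m\ne n). \tag{11}$$
If $m>n$, every point of $I_m$ is coordinatewise at least $z_{n+1}$, which is coordinatewise at least $y_n$. So (11) follows from (9). If $m<n$, the $f_{m+1}$-coordinate is constant on $I_m$. That coordinate of $y_n$ is larger by at least $t_m-\varepsilon_n$, which exceeds $\ell_n+\varepsilon_n$ by (7).

The coordinate sum of $p_n$ increases by more than $1$ at each step. So the roots are at mutual distance more than $\frac12$, and the family $(D_n)$ is locally finite. By (11),
$$O_m=\mathbb R^2\setminus\bigcup_{n\ne m}D_n$$
is an open neighbourhood of $I_m$.

### 5.3 The sites

Give each root three *guards*, namely $p_m\pm\omega_mf_{m+1}$ and $p_m+\omega_mf_m$, where $0<\omega_m<\frac1{10}$. They lie outside $D_m$.

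The cell of $p_m$ against its guards is a half-strip of width $\omega_m$ in direction $-f_m$. Intersect it with the half-plane $\operatorname{dom}(\{p_m\},\{y_{m+1}\})$, which contains $p_m$ but, by (8), not $z_m$. The result is a bounded polygon that shrinks to a subsegment of $I_m$ as $\omega_m\to0$. Fix $\omega_m$ so that this polygon and the guards lie in $O_m$.

Centre a small disc of type $1$ at each guard. At each root place a small disc $E_m$ as follows.

* For even $m$, it has type $0$, and one of its $P$-points is $p_m$.
* For odd $m$, it has type $2$, and one of its $Q$-points is $p_m$.

Choose the radii so small that all the concentric doubled discs are pairwise disjoint and the following conditions hold.

**(a)** The guard discs miss every $D_n$, and $E_m\subset O_m$.

**(b)** For any $a\in E_m$ and any points $o_1,o_2,o_3$, one in each of its three guard discs, $\operatorname{dom}(\{a\},\{o_1,o_2,o_3,y_{m+1}\})\subset O_m$.

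**(c)** $d(y_m,E_m)>|y_my_{m+1}|$.

Condition (b) can be met because the bounded polygon varies continuously with its defining points. Condition (c) can be met by (10).

Let $P$ and $Q$ be the unions of the respective sites of all these discs. They are disjoint and locally finite, and Lemma 8 applies to every disc.

### 5.4 Two different gradations

**Claim.** *In the greatest gradation $X$, we have $y_n\in R_1$ for all even $n$.*

Put
$$A=R_1\cup\{y_n:n\text{ even}\},\qquad B=\operatorname{dom}(S_3,A)\subseteq S_2 .$$
Fix an even $n$ and a point $b\in B$. We show that
$$|y_nb|\ge d(y_n,P). \tag{12}$$
Since $p_n\in P$, this holds whenever $b\notin D_n$.

The point $b$ lies in the cell $\operatorname{dom}(\{a\},A)$ of some $a\in S_3$. The set $S_3$ misses the boundaries of all the small discs and contains a path from $a$ to $Q$. So $a$ lies in one of these discs. There are two cases.

*The disc is $E_m$ with $m$ odd.* The set $A$ contains $y_{m+1}$ and a $P$-point of each guard disc. By (b), $b\in O_m$, so $b\notin D_n$.

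*The disc has type $0$ or $1$.* Its boundary misses $S_2$, so the convex cell stays inside it. By (a), either $b\notin D_n$ or $b\in E_n$. Suppose that $b\in E_n$ and (12) fails. Then
$$[by_n]\subseteq\operatorname{dom}(\{b\},P)\subseteq\operatorname{dom}(S_2,P)=S_1 .$$
By (c) this segment crosses the boundary of $E_n$. But that boundary misses $S_1$, a contradiction.

This proves (12). Since also $R_1=\operatorname{dom}(P,S_2)\subseteq\operatorname{dom}(P,B)$, we get $A\subseteq\operatorname{dom}(P,B)$.

Form $Y\in\mathcal L$ from $X$ by replacing $R_1$ with $A$, and $(R_2,S_2)$ with $(\operatorname{dom}(A,S_3),B)$. Then $Y\ge X$, so $F(Y)\ge X$. The second pairs of $F(Y)$ and $Y$ coincide. The first $R$-set of $F(Y)$ is $\operatorname{dom}(P,B)\supseteq A$. Hence $F(Y)\ge Y$. As $X$ is the greatest gradation, $Y\le X$. This proves the claim.

The construction and the table are symmetric under the exchanges
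$$\text{even}\leftrightarrow\text{odd},\qquad \text{type }0\leftrightarrow\text{type }2,\qquad (R_0,R_1,R_2)\leftrightarrow(S_3,S_2,S_1).$$
Here we use that the odd roots, and a point of every guard disc, lie in $Q\subseteq S_3$. The same argument therefore shows that, in the least gradation, $y_n\in S_2$ for all odd $n$.

Suppose the greatest and least gradations coincide. For even $n$ we then have $y_n\in\operatorname{dom}(P,S_2)$ and $y_{n+1}\in S_2$. Thus $d(y_n,P)\le|y_ny_{n+1}|$. But by (a), every point of $P$ lies in $E_n$ or outside $D_n$. So (c) and (10) give $d(y_n,P)>|y_ny_{n+1}|$.

The two gradations therefore differ, and so do their $k$-sectors. ∎

## 6. Proof of Theorem 3

Let $(R_i,S_i)_i$ be the unique gradation. By [5, Proposition 5], the iterates from the least element of $\mathcal L$ converge to it. By symmetry, so do those from the greatest element. All other iterates lie between these two. Hence $R_i^n\to R_i$ and $S_i^n\to S_i$ in the sense of Section 5.1, uniformly in $X^0$. We prove that small errors contract in a weighted sense.

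**Weights.** Let $D'$ be the union, over $y\in D$, of the closed balls with centre $y$ and radius $\max\{d(y,P),d(y,Q)\}$. Choose $\Sigma\ge2$ with $d(\cdot,P)\le\Sigma-1$ on $D'$. Let $Z$ be the compact set $\{y:d(y,P)\le(k+1)\Sigma\}$.

Take $c$ from Lemma 6. Put $\kappa=c/k^2$ and $\eta=\kappa/2$, and take the corresponding $h$. Choose $\lambda>0$ with $e^{-\lambda h}\le c/8$. Set
$$w_j=1+\kappa j(k-j)\in[1,1+c/4],\qquad q=1-\kappa/8 .$$
For an end of a hinge, put $\chi=1$ if it is tight and $\chi=e^{-\lambda h}$ otherwise.

Consider an $h$-hinge at level $i$ with scale in $[1,\Sigma]$. By Lemma 6, the number $w_ig-w_{i-1}\chi_a-w_{i+1}\chi_b$ is at least

* $2\kappa-\eta w_i\ge\kappa$ if both ends are tight;
* $(1+c)-(1+c/4)-c/4=c/2$ if exactly one is tight;
* $c-c/2=c/2$ if neither is tight.

Since $c/2\ge\kappa$ and $w_ig\le4$, in all cases
$$q\,w_ig\ge w_{i-1}\chi_a+w_{i+1}\chi_b+\kappa/2. \tag{13}$$

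**Contraction.** Put $\rho_j(y)=\min\{d(y,R_{j-1}),d(y,S_{j+1})\}$. For $n\ge1$, let $H(n,\tau,\sigma)$ be the following statement:

> For all $m\ge n$ and $0<j<k$, whenever $\{U,V\}$ is $\{R_j,R_j^m\}$ or $\{S_j,S_j^m\}$, every $y\in U\cap Z$ with $\rho_j(y)\le\sigma$ satisfies $d(y,V)\le\tau w_je^{\lambda\rho_j(y)}$.

We claim that there is $K$ such that, for all sufficiently small $\tau>0$ and all $\sigma\le\Sigma$,
$$H(n,\tau,\sigma)\ \Longrightarrow\ H(n+1,q\tau,\sigma-K\tau). \tag{14}$$
The constants in $O(\tau)$ below depend only on $k$ and $\Sigma$. We choose $K$ large compared with them.

By symmetry it suffices to treat the $R$-sets. Let $m\ge n$. Let $(A,B)$ and $(A',B')$ be the pairs $(R_{i-1},S_{i+1})$ and $(R^m_{i-1},S^m_{i+1})$, in either order. Put $U=\operatorname{dom}(A',B')$ and $V=\operatorname{dom}(A,B)$. Take $y\in(U\setminus V)\cap Z$ with $\rho_i(y)\le\sigma-K\tau$.

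The point $y$ lies in $R_i\cap S_i^{m+1}$ or in $R_i^{m+1}\cap S_i$. By the hypothesis at time $m+1$ and (F1), there is $x_0\in C_i$ with $|x_0y|=O(\tau)$. Its scale satisfies
$$r:=r(x_0)=\rho_i(y)+O(\tau)\le\sigma-K\tau/2 .$$

By (F2), the closed ball of radius $\sigma$ about $x_0$ lies in $Z$. Since $x_0\in R_i\cap S_i$, we have $\rho_{i\pm1}\le\sigma$ on this ball. So the hypothesis applies throughout the ball at levels $i\pm1$. (At levels $0$ and $k$ there is no error to estimate.) Apply it to the points nearest to $x_0$, first in the fixed sets and then in the iterated sets. It shows that the distances from $x_0$ to $A,B,A',B'$ are all $r+O(\tau)$.

Let $a\in A'$ be nearest to $y$. Let $x\in[ya]$ be at distance
$$t=q\tau w_ie^{\lambda\rho_i(y)}$$
from $y$. It suffices to prove $x\in V$. Suppose not, and let $b\in B$ be nearest to $x$.

Both $a$ and $b$ are within $r+O(\tau)\le\sigma$ of $x_0$. The hypothesis therefore bounds the quantities in Lemma 5 by
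$$\alpha\le\tau w_{i-1}e^{\lambda d(a,S_i)},\qquad \beta\le\tau w_{i+1}e^{\lambda d(b,R_i)} .$$
For small $\tau$, the segments $[xa],[xb]$ thus form an $h$-hinge of scale $r$. Each distance in the exponents is at most $r+O(\tau)$, and is less than $r-h$ if the corresponding end is not tight. Dividing the conclusion of Lemma 5 by $\tau e^{\lambda r}$ gives
$$q\,w_ig\le w_{i-1}\chi_a+w_{i+1}\chi_b+O(\tau).$$
For small $\tau$ this contradicts (13). So (14) holds.

**Conclusion.** Fix a sufficiently small $\tau$ with $K\tau/(1-q)\le1$. By uniform convergence on $Z$, the statement $H(n_1,\tau,\Sigma)$ holds for some $n_1$ independent of $X^0$. By (14), $H(n_1+m,q^m\tau,\Sigma-1)$ holds for all $m\ge0$.

For $y\in D$, the nearest points of $R_i,S_i,R_i^n,S_i^n$ lie in $D'\subset Z$, where $\rho_i\le\Sigma-1$. Hence $|d(y,R_i^n)-d(y,R_i)|$ and $|d(y,S_i^n)-d(y,S_i)|$ are at most a constant times $q^n$. The formula for $d(y,C_i)$ in (F1) also holds for the iterates, and the theorem follows. ∎

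## 7. Proof of Theorem 4

Let $\Omega=\mathbb R^N\setminus(P\cup Q)$. A Lipschitz function $u$ is *absolutely minimal* on $\Omega$ if $\operatorname{Lip}_Wu=\operatorname{Lip}_{\partial W}u$ for every open $W\subseteq\Omega$. We use two known results.

* Bounded Lipschitz data on a nonempty subset of a length space have a unique absolutely minimal extension [7, Theorem 1.4].
* A Lipschitz function $u$ is absolutely minimal on $\Omega$ if both $u$ and $-u$ have the following comparison property ([3], as stated in [7, Section 1]). For every open $W\subseteq\Omega$, $z\notin W$, $b_0\in\mathbb R$ and $b_1\ge0$, if $u(y)\le b_0+b_1|yz|$ on $\partial W$, then the same holds in $W$.

By (F3), $|u_k(y)-u_k(y')|\le|yy'|/d(P,Q)+1/k$. So every subsequence of $(u_k)$ has a further subsequence converging locally uniformly to a Lipschitz function $u:\mathbb R^N\to[0,1]$, with $u=0$ on $P$ and $u=1$ on $Q$. Exchanging $P$ and $Q$ replaces $u_k$ by a function within $1/k$ of $1-u_k$. It therefore suffices to prove the comparison property for each such limit $u$.

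Suppose it fails for some $W,z,b_0,b_1$. Put
$$\psi(\rho)=b_0+b_1\rho+\varepsilon\sqrt\rho,\qquad \varphi(y)=\psi(|yz|).$$
For small $\varepsilon>0$, the function $u-\varphi$ is positive somewhere in $W$. It is nonpositive on $\partial W$ and tends to $-\infty$ at infinity.

The upper semicontinuous function $u_k-\varphi$ attains its maximum over $\overline W$ at some point $y_k$. For large $k$ in the subsequence, these points lie in a fixed compact subset of $W$. So the closed balls about them of some fixed radius $\rho_0>0$ lie in $W$.

Write $u_k(y_k)=i/k$ and $\rho=|y_kz|$. Since $y_k\notin Q$, we have $i<k$. Moving slightly from $y_k$ towards $z$ decreases $\varphi$, so by maximality it leaves $S_i$. Hence $i>0$ and $y_k\in C_i$.

Let $r=r(y_k)$ and $s=\min(r,\rho_0)$. The closed ball of radius $r$ about $y_k$ lies in $S_{i-1}$. Moving a distance $s$ towards $z$ and using maximality gives
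$$\psi(\rho)-\psi(\rho-s)\le1/k .$$
Since $\rho$ stays bounded, for large $k$ this forces $s=r<\rho_0$. A point of $S_{i+1}$ nearest to $y_k$ then lies in $W$, and maximality gives
$$\psi(\rho+r)-\psi(\rho)\ge1/k .$$
These two inequalities contradict the strict concavity of $\psi$.

Thus every subsequential limit is the unique absolutely minimal extension, and the whole sequence converges to it. ∎
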